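\documentclass[pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\op}[2]{|{#1}\rangle\langle{#2}|}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Homodyne detection of a two-photon resonance beyond the Ramsey limit with coherent light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the quantum-limited sensitivity of self-aligned homodyne spectroscopy in an optically thick, symmetric $\Lambda$-system with ground-state dephasing. Saturation, beam depletion and atomic noise are included in a linearized Heisenberg--Langevin theory. One pass of two balanced coherent beams gathers information on the two-photon detuning faster than ideal Ramsey spectroscopy on the same atoms at every optical depth of 23 or more. The gain is 1.37 at an optical depth of 200. No stationary scheme can gain more than $2e/3\approx1.81$, even with cavities, feedback or squeezed light, and a chain of slabs driven by coherent light approaches this value. With square pulses, the gain of the chain tends to $e$, the maximum for any quantum protocol, although neither the atoms nor the light are ever squeezed.
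\end{abstract}

\maketitle

\section{Introduction}

The dark resonance behind coherent population trapping (CPT) \cite{Alzetta} and electromagnetically induced transparency (EIT) \cite{FIM} is the frequency discriminator of compact clocks \cite{Vanier} and of many magnetometers \cite{Budker}. A large optical depth (OD) sharpens this discriminator, since interferometric detection gives a linewidth inversely proportional to the OD \cite{Scully,Lukin}. Madasu \textit{et al.} \cite{Madasu} obtained this scaling in a self-aligned homodyne scheme, in which the slow light of a weak probe interferes with a cooperative flash. They left open how such a scheme compares with Ramsey spectroscopy.

That comparison depends on the noise as well as on the linewidth. Fleischhauer \textit{et al.} \cite{FMS} and Rochester and Budker \cite{Rochester} analyzed the polarization rotation of strong light in a thick medium, without the Langevin noise of the atoms. More recently, Meyer \textit{et al.} \cite{Meyer} optimized EIT sensors numerically, reading out the probe at its shot noise. They found that a $\Lambda$-system rises to the Ramsey sensitivity at large OD. To go further in a CPT clock, spin squeezing has been proposed \cite{Li}.

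Ramsey spectroscopy with independent atoms is not the ultimate benchmark. Under dephasing, quantum mechanics allows an information rate $e$ times larger, and no more \cite{Huelga,Escher,DCS}. The routes to this bound known to us use spin squeezing, either prepared beforehand \cite{Ulam} or generated by a nondemolition measurement \cite{Rossi,Amoros,Roda}, or error correction with noiseless ancillas \cite{Zhou}.

In this paper, we solve the homodyne scheme when the probe is as strong as the control, keeping the atomic noise. We obtain three results. First, a single slab lit continuously by two coherent beams outperforms ideal Ramsey spectroscopy. Second, we find the exact limit of stationary schemes, which lies strictly below the quantum bound because of optical pumping. Third, square-pulse operation removes this penalty and approaches the quantum bound with no squeezing, nondemolition measurement or ancilla.

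\section{Model and Results}

As in Ref.~\cite{Madasu}, plane waves cross a dilute slab of $N$ atoms at rest, and multiple scattering is disregarded. The probe drives $\ket1\to\ket2$ and the co-propagating control drives $\ket3\to\ket2$. Their amplitudes $a_p$ and $a_c$ are quantum fields, normalized so that $a^\dagger a$ is a photon flux. We take a symmetric $\Lambda$-system, with the same coupling $\kappa$ and the same decay rate on both legs, and define
\begin{equation}
a_\pm=\frac{a_p\pm a_c}{\sqrt2},\qquad \ket{B},\ket{D}=\frac{\ket1\pm\ket3}{\sqrt2}.
\end{equation}
The Pauli operators of the ground doublet are $\sigma_z=\op11-\op33$, $\sigma_x=\op BB-\op DD$ and $\sigma_y=i(\op BD-\op DB)$. With $\hbar=1$, each atom has the Hamiltonian
\begin{align}
H={}&\frac{\delta}{2}\sigma_z+\Delta\op22\nonumber\\
&+i\sqrt\kappa\,\big(a_+\op2B+a_-\op2D-\mathrm{H.c.}\big),\label{H}
\end{align}
where $\delta$ is the small two-photon detuning to be measured and $\Delta$ is the one-photon detuning. The jump operators $L$ are
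\begin{equation}
\sqrt{\frac{\gamma_{21}}2}\op12,\quad\sqrt{\frac{\gamma_{21}}2}\op32,\quad\frac{\sqrt{\gamma_{31}}}{2}\sigma_z .\label{jumps}
\end{equation}
Thus $\gamma_{21}$ is the excited-state linewidth, and the ground-state coherence decays at the rate $\gamma_{31}/2$. We assume $\gamma_{31}\ll\gamma_{21}$. If $n$ counts the atoms already crossed, the fields obey, in retarded time,
\begin{equation}
\partial_na_+=-\sqrt\kappa\,\op B2,\qquad\partial_na_-=-\sqrt\kappa\,\op D2.\label{maxwell}
\end{equation}
The resonant OD for a weak probe, with all atoms in $\ket1$, is $b_0=4\kappa N/\gamma_{21}$.

We work to leading order in $1/N$ at fixed $b_0$. The mean fields are then treated to all orders and the fluctuations are linearized. Any observable $O$ of one atom obeys
\begin{equation}
\dot O=\mathcal L^\dagger O+i\langle[V,O]\rangle+\delta\,g[O]+F[O].\label{langevin}
\end{equation}
Here $\mathcal L^\dagger$ generates the evolution in the mean fields at the working point, $V$ is the coupling to the field fluctuations, and $g[O]=\frac i2\langle[\sigma_z,O]\rangle$. The averages are taken in the mean atomic state $\rho$. The Langevin forces $F[O]$ are white and independent from atom to atom. Their spectral density follows from the Einstein relation \cite{Cohen},
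\begin{align}
\D[O]&=\big\langle\mathcal L^\dagger(O^2)-\{O,\mathcal L^\dagger O\}\big\rangle\nonumber\\
&=\sum_L\big\langle[L,O]^\dagger[L,O]\big\rangle.\label{einstein}
\end{align}
In our convention, noise of spectral density $S$ averaged over a long time $T$ has variance $S/T$.

The figure of merit is the information rate $\F$, defined so that a run of duration $T$ estimates $\delta$ with variance $1/(\F T)$. Ideal Ramsey spectroscopy, with free evolution time $\tau$, perfect readout and no dead time, gives \cite{Huelga}
\begin{equation}
\F=N\tau e^{-\gamma_{31}\tau}\le\F_R\equiv\frac{N}{e\gamma_{31}}.\label{ramsey}
\end{equation}
We quote the gain $G=\F/\F_R$, always counting every atom in the apparatus. All quantum protocols obey \cite{Escher,DCS}
\begin{equation}
G\le e.\label{ultimate}
\end{equation}
Indeed, the dephasing in Eq.~(\ref{jumps}) amounts to adding to the detuning of each atom an independent white noise of density $\gamma_{31}$. A perfect record of these $N$ noisy detunings would still leave a variance $\gamma_{31}/(NT)$.

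\subsection{Weak probe}

We first evaluate the regime of Ref.~\cite{Madasu}, where the Rabi frequencies $\Omega_{p,c}=2\sqrt\kappa\langle a_{p,c}\rangle$ satisfy $\Omega_p\ll\Omega_c$ and $\Omega_c^2\gg\gamma_{21}\gamma_{31}$. Near resonance the slow light is multiplied by $\exp[(i\delta-\gamma_{31}/2)\tau_{EIT}]$, with $\tau_{EIT}=b_0\gamma_{21}/\Omega_c^2$. The probe flux is $\Phi_p=N\Omega_p^2/(b_0\gamma_{21})$. An ideal homodyne detector with unit duty cycle then gives $\F=4\Phi_p\tau_{EIT}^2e^{-\gamma_{31}\tau_{EIT}}$, that is,
\begin{equation}
\F=\frac{4\Omega_p^2}{\Omega_c^2}\,N\tau_{EIT}\,e^{-\gamma_{31}\tau_{EIT}}.
\end{equation}
By Eq.~(\ref{ramsey}), $G\le4\Omega_p^2/\Omega_c^2\ll1$ at any OD. Narrow fringes alone do not make a weak probe competitive.

\subsection{Balanced beams}

We now set $\Omega_p=\Omega_c$ and $\Delta=0$. The mode $a_+$, which we call the drive, has flux $\Phi$ and Rabi frequency $\Omega=2\sqrt{\kappa\Phi}=\sqrt2\,\Omega_p$. The mode $a_-$ enters in vacuum. A detuning makes the atoms emit cooperatively into the quadrature $Y=i(a_-^\dagger-a_-)$, whose vacuum noise has unit spectral density. The relative phase of probe and control is $\varphi=Y/\sqrt\Phi$.

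The detection of $Y$ is self-aligned. For Zeeman sublevels, $a_\pm$ are orthogonal linear polarizations, and a balanced polarimeter uses the transmitted drive as its local oscillator \cite{FMS}. For hyperfine levels, one can adapt the fast modulation of Ref.~\cite{Madasu} and add to $a_-$ a field $i\ell w(t)$, where $w=\pm1$ is a square wave. In the limit of a short period, this field crosses the medium unchanged and adds $\ell wY$ to the total flux. Demodulation by $w$ \cite{Niebauer} returns $\ell Y$ plus the shot noise of the transmitted drive $\Phi_1$. This is homodyne detection with efficiency $\ell^2/(\ell^2+\Phi_1)$, which tends to one for large $\ell$.

Let $s=\Omega^2/(\gamma_{21}\gamma_{31})$, so that $\Phi=N\gamma_{31}s/b_0$. We show in Appendix~\ref{A} that the polarization $P=\rho_{DD}-\rho_{BB}$ and the flux obey
\begin{equation}
P=\frac{s}{1+s},\qquad\partial_n\Phi=-\frac{\gamma_{31}}{2}P,\label{mean}
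\end{equation}
and that at zero Fourier frequency
\begin{equation}
\partial_n\varphi=\frac{P}{\Phi}\,(P\delta-F),\qquad\D=\frac{\gamma_{31}}2\Big(3+\frac1s\Big),\label{phase}
\end{equation}
where $\D$ is the spectral density of the force $F$ on one atom.

Denote by $s_0$ and $s_1$ the values of $s$ at the entrance and the exit. Equation~(\ref{mean}) gives $dn=-2N\,ds/(b_0P)$, and hence
\begin{equation}
b_0=2(s_0-s_1)+2\ln(s_0/s_1).\label{od}
\end{equation}
The same change of variable gives the mean output phase,
\begin{equation}
\langle\varphi\rangle=\frac{2\delta}{\gamma_{31}}\ln\frac{1+s_0}{1+s_1}.\label{signal}
\end{equation}
For $s_1\gg1$ this is the signal of Ref.~\cite{FMS}. For $\gamma_{31}\to0$ it becomes $\delta b_0\gamma_{21}/\Omega^2$, so the $1/b_0$ narrowing of Ref.~\cite{Madasu} is retained.

The phase noise is the input shot noise plus the atomic contribution,
\begin{align}
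S_\varphi&=\frac1{\Phi_0}+\int_0^N\frac{P^2\D}{\Phi^2}\,dn\nonumber\\
&=\frac{b_0}{N\gamma_{31}}\left[\frac1{s_0}+\int_{s_1}^{s_0}\Big(\frac1{s^2}+\frac2{s(1+s)}\Big)ds\right].\label{noise}
\end{align}
With $\F=(\partial_\delta\langle\varphi\rangle)^2/S_\varphi$, we obtain our first result,
\begin{equation}
G=\frac{4e\,\ln^2\dfrac{1+s_0}{1+s_1}}{b_0\left[\dfrac1{s_1}+2\ln\dfrac{s_0(1+s_1)}{s_1(1+s_0)}\right]}.\label{G1}
\end{equation}

A convenient working point is a drive transmission $\eta=s_1/s_0=1/3$, for which $b_0=4s_1+2\ln3$. The logarithm in the denominator of Eq.~(\ref{G1}) is at most $1/s_1-1/s_0=2/(3s_1)$, so
\begin{equation}
G\ge\frac{6e\,\ln^2[(1+3s_1)/(1+s_1)]}{7\,[2+(\ln3)/s_1]}.
\end{equation}
The right-hand side increases with $s_1$ and equals $1.01$ at $s_1=5$, where $b_0=22.2$. \textit{A single slab therefore outperforms ideal Ramsey spectroscopy for every $b_0\ge23$.}

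As an example, take $b_0=200$ and $\gamma_{31}=\gamma_{21}/1000$, two values used in Ref.~\cite{Madasu}. Then $s_1=49.45$, the incident Rabi frequencies are $\Omega_p=\Omega_c=0.27\gamma_{21}$, and $G=1.37$. A detection efficiency $q$ replaces the term $1/s_1$ in Eq.~(\ref{G1}) by $1/(qs_1)$. In this example $G$ stays above one for $q\ge0.55$.

For $b_0\to\infty$ at fixed $\eta$, Eq.~(\ref{G1}) becomes
\begin{equation}
G=\frac{2e\,\eta\ln^2\eta}{(1-\eta)(3-2\eta)},\label{Ginf}
\end{equation}
which is $1.41$ at $\eta=1/3$. The factor $3-2\eta$ is the output noise in units of shot noise. Omitting it would give $G=e\ln^23>e$, in violation of Eq.~(\ref{ultimate}). A calculation with shot noise alone thus cannot settle the comparison with Ramsey spectroscopy.

The gain has a simple interpretation. In a Ramsey sequence, a dephased atom adds only noise until the end of the cycle. In a thick medium it is pumped at once into the \textit{local} dark state, which carries the phase accumulated upstream, and it contributes to the signal again.

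\subsection{Limit of stationary operation}

A single slab has two avoidable defects. It keeps the input shot noise, and it weights the atoms unequally, as $1/\Phi$. Both are removed by sending $a_-$ through $K$ slabs and giving each slab its own coherent drive. The drive can be exchanged between slabs with polarizing beam splitters, or displaced on a nearly transparent beam splitter. We resize the beam so that all slabs have the same OD and the same transmission $\eta$.

By Eq.~(\ref{phase}), a slab of $N_k$ atoms acts as
\begin{equation}
Y\to\sqrt\eta\,Y+\mu\sqrt{N_k}\,\delta+\text{noise of strength }\nu.\label{map}
\end{equation}
At large OD, Eqs.~(\ref{od})--(\ref{noise}) give
\begin{equation}
\mu^2=\frac{2\eta\ln^2\eta}{\gamma_{31}(1-\eta)},\qquad\nu=3(1-\eta).
\end{equation}
We let the slabs grow geometrically, $N_k=N_K\eta^{K-k}$. Then $N=N_K\Sigma$, with $\Sigma=(1-\eta^K)/(1-\eta)$. The final slope is $\mu\sum_k\eta^{(K-k)/2}\sqrt{N_k}=\mu\sqrt{N_K}\,\Sigma$, and the final noise is $\eta^K+\nu\Sigma$. Therefore
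\begin{equation}
\frac{(\text{slope})^2}{\text{noise}}=\frac{N\mu^2\Sigma}{\eta^K+\nu\Sigma},\label{chain}
\end{equation}
and
\begin{equation}
G=2e\,\frac{\eta\ln^2\eta}{(1-\eta)^2}\,\frac{1-\eta^K}{3-2\eta^K}.\label{GK}
\end{equation}
Four slabs with $\eta=1/2$ give $G=1.70$. With $\eta^K=1/K$ and $K\to\infty$, the gain tends to $2e/3$.

We now show that this value cannot be exceeded. Call a scheme stationary if the mean state of each atom is constant in a frame rotating at the drive frequencies. We keep the unobserved decay channels (\ref{jumps}) and the linearization, but allow any Hamiltonian for each atom. This includes arbitrary intensities and detunings, microwave fields, cavities, squeezed inputs and linear feedback. The detuning $\delta$ is measured from the working point.

In Eq.~(\ref{langevin}), $\delta$ appears only in the combination $\delta g[O]+F[O]$. Any linear estimator built from the photocurrents of a run therefore has the form
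\begin{equation}
\sum_{j=1}^N\int_0^T\big(\delta\,g[O_j(t)]+F[O_j(t)]\big)dt+Z\label{estimator}
\end{equation}
for some Hermitian operators $O_j(t)$ of the individual atoms. The term $Z$ comes from the input fields and the initial state. It is independent of $\delta$ and uncorrelated with the forces. In Appendix~\ref{B} we prove that, for every stationary atomic state and every Hermitian $O$,
\begin{equation}
\D[O]\ge\tfrac32\gamma_{31}\,g[O]^2.\label{key}
\end{equation}
The variance of (\ref{estimator}) is then at least $\frac32\gamma_{31}\sum_j\int g[O_j]^2dt$. By the Cauchy--Schwarz inequality, its squared slope is at most $NT\sum_j\int g[O_j]^2dt$. Hence $\F\le2N/(3\gamma_{31})$, and with Eq.~(\ref{GK}) we have our second result,
\begin{equation}
\sup_{\text{stationary}}G=\frac{2e}{3}\approx1.81.\label{cw}
\end{equation}
Two thirds of the minimal noise in Eq.~(\ref{key}) come from the dephasing. The remaining third comes from the spontaneous emission needed to keep the atoms polarized.

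\subsection{Square-pulse modulation}

Modulation can evade Eq.~(\ref{cw}), because atoms can then be repumped while they hold no signal. We keep the chain and leave it in the dark for a time $\tau$. We then apply the following short burst of pulses, and repeat the cycle.

(i) A far-detuned square pulse of the drive converts the uniform spin wave of slab $K$ into light in the mode $a_-$. Its quadrature $Y$ is detected.

(ii) A resonant pulse of the drive pumps slab $K$ into $\ket D$. The other slabs are shuttered meanwhile.

(iii) Simultaneous far-detuned square pulses on slabs $K-1$ and $K$ move the spin wave of the former into the latter. Slab $K-1$ is then repumped, and the step is repeated down the chain. Slab 1 ends freshly pumped.

Each far-detuned pulse contains $N_kP$ photons on average, where $P$ is the current polarization of the slab it drives. Steps (i) and (iii) are off-resonant storage and retrieval of light \cite{FL,Gorshkov}. Appendix~\ref{C} shows that, in the limit of large OD, they transfer the quadrature
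\begin{equation}
y=\frac{1}{\sqrt{N_kP}}\sum_{j\in\text{slab }k}\sigma_y^{(j)}
\end{equation}
without added noise, even when the emitting slab is only partly polarized. A freshly pumped slab has $\langle y^2\rangle=1$. The duration of the burst is set by optical rates and is negligible for $\gamma_{31}/\gamma_{21}\to0$.

In the dark, $P$ falls from $1$ to $\eta\equiv e^{-\gamma_{31}\tau/2}$. Equation~(\ref{langevin}) reads $\dot\sigma_y=-\gamma_{31}\sigma_y/2-\delta P+F$, with $\D=\gamma_{31}$. Thus $\sum\sigma_y$ becomes $\eta(\sum\sigma_y-N_k\delta\tau)$, plus noise of variance $N_k(1-\eta^2)$. For $y$, this is again the map (\ref{map}), now with
\begin{equation}
\mu^2=\eta\tau^2,\qquad\nu=\frac{1-\eta^2}{\eta}.
\end{equation}
Each detected pulse has spent one dark period in each slab. Different pulses share no slab in any period, so they are independent. One pulse arrives per cycle. Taking $N_k=N_K\eta^{K-k}$ and dividing Eq.~(\ref{chain}) by $\tau$, we find
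\begin{equation}
G=2e\,\frac{\eta^2\ln(1/\eta)}{1-\eta}\,\frac{1-\eta^K}{1+\eta-\eta^K}.\label{Gpulse}
\end{equation}
For $K=1$ this reproduces the Ramsey formula (\ref{ramsey}). For $K=10$ and $\eta=0.8$ it gives $G=2.05$, above every stationary scheme. The choice $\eta^K=1/K$ gives our third result,
\begin{equation}
G=e\left[1-O\!\left(\frac{\ln K}{K}\right)\right].
\end{equation}
\textit{Coherent pulses and homodyne detection thus approach the bound (\ref{ultimate}) on all quantum protocols.}

No squeezing appears at any stage. Let $\mathsf V$ be the covariance matrix of all spin-wave and signal quadratures, equal to the identity in vacuum. A dark period multiplies the $\sigma_z$ quadratures by $\eta^{-1/2}$. It multiplies the $\sigma_y$ quadratures by $\eta^{1/2}$ and adds the noise $\nu$ to them. Since $\eta+\nu=1/\eta\ge1$, it preserves $\mathsf V\ge1$. The transfers are passive and the repumping inserts vacuum, so they preserve it too. The Wineland squeezing parameter \cite{Wineland} is therefore never below one.

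The gain comes instead from the transfer, which moves the accumulated phase into pure atoms and leaves the entropy behind to be pumped away. This is akin to the purification of qubits by collective operations \cite{Cirac}. For a lossy bosonic mode, coherent light was already known to be optimal at long times \cite{Gorecki}. Equation~(\ref{Gpulse}) gives a counterpart for a fixed number of dephasing atoms.

\section{Conclusion}

We have settled the comparison between self-aligned homodyne spectroscopy and Ramsey spectroscopy for a symmetric $\Lambda$-system at large atom number. A weak probe is far inferior to the Ramsey method. Two balanced beams surpass it in a single pass for $b_0\ge23$. The best stationary gain is $2e/3$ and the best pulsed gain is $e$, and coherent light suffices to approach both.

The single-slab result holds at moderate OD and tolerates substantial detection loss, so it is the natural one to test in a CPT clock or a magnetometer. The pulsed result is asymptotic. It assumes lossless links between slabs, and its transfer errors decrease slowly with the OD. We have not included atomic motion, radiation trapping or light shifts from additional levels \cite{FMS}.

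\appendix

\section{Signal and noise of one slab}\label{A}

The optical coherences decay at the rate $\Gamma/2$, with $\Gamma=\gamma_{21}+\gamma_{31}/4$. Here we write $s=\Omega^2/(\Gamma\gamma_{31})$, $\epsilon=\gamma_{31}/\gamma_{21}$ and $\lambda=\gamma_{31}/\Omega$, with $\Omega$ real. At $\delta=\Delta=0$, the means $\langle a_-\rangle$, $\rho_{2D}$ and $\rho_{BD}$ vanish, and $\rho_{2B}$ is real. The remaining Bloch equations are
\begin{align}
\dot\rho_{22}&=\Omega\rho_{2B}-\gamma_{21}\rho_{22},\nonumber\\
\dot\rho_{DD}&=\frac{\gamma_{21}}2\rho_{22}-\frac{\gamma_{31}}4P,\label{bloch}\\
\dot\rho_{2B}&=\frac\Omega2(\rho_{BB}-\rho_{22})-\frac\Gamma2\rho_{2B}.\nonumber
\end{align}
Their steady state with unit trace is
\begin{gather}
\rho_{22}=\frac{\epsilon P}2,\quad\rho_{2B}=\frac{\lambda P}2,\quad\rho_{BB}-\rho_{22}=\frac P{2s},\nonumber\\
P^{-1}=1+\frac1s+\frac{3\epsilon}2.\label{steady}
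\end{gather}
Equation~(\ref{maxwell}) then gives $\partial_n\Phi=-\Omega\rho_{2B}=-\gamma_{31}P/2$.

With $Q=i(\op2D-\op D2)$, the linearized equations for $\sigma_y$, $Q$ and $Y$ form a closed set:
\begin{align}
\dot\sigma_y={}&-\frac{\gamma_{31}}2\sigma_y-\frac\Omega2Q-\sqrt\kappa\rho_{2B}Y-\delta P+F[\sigma_y],\nonumber\\
\dot Q={}&-\frac\Gamma2Q+\frac\Omega2\sigma_y+\sqrt\kappa(\rho_{DD}-\rho_{22})Y\nonumber\\
&+\delta\rho_{2B}+F[Q],\nonumber\\
\partial_nY={}&-\sqrt\kappa\,Q.\label{linear}
\end{align}
Fluctuations of the drive do not enter, because they multiply $\rho_{2D}$ or $\rho_{BD}$. The atomic equations are damped, so at zero frequency we may drop the time derivatives. In the equation for $O=\sigma_y+\lambda Q$ the terms in $\sigma_y$ cancel, and Eq.~(\ref{steady}) gives
\begin{equation}
\frac{1+s}{2s}\big(\Omega Q-\sqrt\kappa\lambda PY\big)=F[O]-\delta P\Big(1-\frac{\lambda^2}2\Big).
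\end{equation}
We insert this $Q$ in the propagation equation. Since $\kappa\lambda P/\Omega=-\partial_n\Phi/(2\Phi)$ and $2\sqrt\kappa/\Omega=\Phi^{-1/2}$, the phase $\varphi=Y/\sqrt\Phi$ obeys
\begin{equation}
\partial_n\varphi=\frac{s}{(1+s)\Phi}\left[\delta P\Big(1-\frac{\lambda^2}2\Big)-F[O]\right].\label{phaseexact}
\end{equation}

For the noise we use the first line of Eq.~(\ref{einstein}). In the steady state $\langle\mathcal L^\dagger(O^2)\rangle=0$, and $\mathcal L^\dagger O=-\frac\Omega2(1+1/s)Q$. Also $\{\sigma_y,Q\}=\op B2+\op2B$ and $Q^2=\op DD+\op22$. Therefore
\begin{align}
\D[O]&=\Omega\Big(1+\frac1s\Big)\big[\rho_{2B}+\lambda(\rho_{DD}+\rho_{22})\big]\nonumber\\
&=\frac{\gamma_{31}}2P\Big(1+\frac1s\Big)\Big(3+\frac1s+2\epsilon\Big).\label{Dexact}
\end{align}
Because $\lambda^2\le\epsilon/s$, Eqs.~(\ref{steady}), (\ref{phaseexact}) and (\ref{Dexact}) reduce to Eqs.~(\ref{mean}) and (\ref{phase}), with relative corrections of order $\epsilon$ uniformly in $s\ge1$.

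If the ground states also exchange population symmetrically, Eqs.~(\ref{bloch}) and (\ref{linear}) keep their form, with $\gamma_{31}/2$ the total decay rate of the coherence. Only $\Gamma$ changes, at order $\epsilon$. Equations~(\ref{G1}) and (\ref{GK}) thus also hold for depolarizing relaxation.

\section{Noise of a stationary atom}\label{B}

We prove Eq.~(\ref{key}) from the second line of Eq.~(\ref{einstein}). Let $A=\frac i2[\sigma_z,O]$, so that $g[O]=\langle A\rangle$. The dephasing channel contributes
\begin{equation}
\D_{\rm deph}=\gamma_{31}\langle A^2\rangle\ge\gamma_{31}\,g[O]^2.\label{deph}
\end{equation}

For a Hermitian $3\times3$ matrix $M$, write
\begin{equation}
\|M\|_*^2=2|M_{13}|^2+|M_{12}|^2+|M_{32}|^2.
\end{equation}
The eigenvalues of $\sigma_z/2$ on $\ket1,\ket2,\ket3$ are $\frac12,0,-\frac12$. Hence
\begin{align}
|g[O]|&\le2|O_{13}\rho_{13}|+|O_{12}\rho_{12}|+|O_{32}\rho_{32}|\nonumber\\
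&\le\|O\|_*\|\rho\|_*.\label{cs}
\end{align}

Next, let $C_m=[\op m2,O]$ for $m=1,3$. For $k\ne m$ we have $\bra kC_m=-O_{km}\bra2$, so $C_m^\dagger C_m\ge\sum_{k\ne m}|O_{km}|^2\op22$. In terms of the scattering rate $r=\gamma_{21}\rho_{22}$, spontaneous emission contributes
\begin{equation}
\D_{\rm sp}=\frac{\gamma_{21}}2\sum_{m=1,3}\langle C_m^\dagger C_m\rangle\ge\frac r2\|O\|_*^2.\label{sp}
\end{equation}

Finally, a stationary state has constant purity, and the Hamiltonian drops out of $\mathrm{Tr}(\rho\dot\rho)=0$. This condition reads
\begin{align}
\frac r2(\rho_{11}+\rho_{33})={}&r\rho_{22}+\gamma_{31}|\rho_{13}|^2\nonumber\\
&+\Gamma\big(|\rho_{12}|^2+|\rho_{32}|^2\big).
\end{align}
Since $\rho_{11}+\rho_{33}\le1$ and $2\Gamma\ge\gamma_{31}$, it implies $r\ge\gamma_{31}\|\rho\|_*^2$. With Eqs.~(\ref{cs}) and (\ref{sp}), we get $\D_{\rm sp}\ge\gamma_{31}g[O]^2/2$. Adding Eq.~(\ref{deph}) proves Eq.~(\ref{key}).

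\section{Transfer of the spin wave}\label{C}

Consider a slab of $N_k$ atoms with uniform polarization $P$, driven by a square pulse of duration $\tau_r$ and flux $\Phi=N_kP/\tau_r$. Define
\begin{equation}
\beta=\frac{\kappa N_kP}{\Delta}=\frac{Pb_0\gamma_{21}}{4\Delta}.
\end{equation}
We first let $b_0$ and $\Delta$ tend to infinity at fixed $\beta$ and $\tau_r$. Then $\Omega^2/\Delta^2=4\beta/(\Delta\tau_r)\to0$. The scattering probability, per photon or per atom, is at most $b_0\gamma_{21}^2/(4\Delta^2)=4\beta^2/(P^2b_0)$ to leading order, and it vanishes too. Eliminating $\ket2$ leaves the lossless Hamiltonian
\begin{equation}
-\frac\kappa\Delta\big(a_+^\dagger\ket B+a_-^\dagger\ket D\big)\big(a_+\bra B+a_-\bra D\big).
\end{equation}
The drive only acquires the phase $\kappa n\rho_{BB}/\Delta$. Let $a$ be the field $a_-$ referred to the local phase of the drive, and let $\sigma=\op DB$. The linearized equations are
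\begin{align}
\partial_na&=\frac{i\kappa}\Delta\big(Pa+\sqrt\Phi\,\sigma\big),\nonumber\\
\partial_t\sigma&=\frac{i\kappa}\Delta\sqrt\Phi\,\big(Pa+\sqrt\Phi\,\sigma\big).
\end{align}
With $z=n/N_k$ and $\theta=t/\tau_r$, the fields $\mathcal A=\sqrt{\tau_r}\,a$ and $\mathcal S=\sqrt{N_k/P}\,\sigma$ have canonical commutators, and
\begin{equation}
\partial_z\mathcal A=\partial_\theta\mathcal S=i\beta(\mathcal A+\mathcal S).\label{raman}
\end{equation}
Since $\partial_z|\mathcal A|^2+\partial_\theta|\mathcal S|^2=0$, this is a passive unitary map of the modes, and it suffices to follow mode functions. The observable $y$ is a quadrature of the uniform mode $\int_0^1\mathcal S\,dz$.

For retrieval, take $\mathcal S(z,0)=1$ and $\mathcal A(0,\theta)=0$. By causality we may solve Eq.~(\ref{raman}) for all $\theta>0$. A Laplace transform in $\theta$ gives
\begin{equation}
\tilde{\mathcal A}(1,p)=\frac1p\left[\exp\Big(\frac{i\beta p}{p-i\beta}\Big)-1\right].
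\end{equation}
The function equal to $-1$ on $[0,1]$ and to zero elsewhere has the transform $(e^{-p}-1)/p$. By Parseval's identity,
\begin{align}
\int_0^1|\mathcal A(1,\theta)+1|^2d\theta&\le\int\frac{d\omega}{2\pi}\frac4{\omega^2}\sin^2\frac{\omega^2}{2(\omega-\beta)}\nonumber\\
&\le\frac{16}{3\pi\sqrt\beta}\qquad(\beta\ge4).\label{error}
\end{align}
In the last step we bounded the integrand by $4\omega^2/\beta^2$ for $|\omega|\le\sqrt\beta$, and by $4/\omega^2$ elsewhere. As $\beta\to\infty$, the uniform spin wave thus becomes a flat light pulse, which matches the square local oscillator in step (i).

Equation~(\ref{raman}) is symmetric under $(z,\mathcal A)\leftrightarrow(\theta,\mathcal S)$. The same bound therefore shows that the next slab stores the flat pulse as a uniform spin wave, if its drive is in phase with the drive leaving the previous slab. The two minus signs cancel. The uniform mode is thus transferred with an amplitude that tends to one, and by unitarity the admixture of all other modes tends to zero. These modes have undergone at most $K$ dark periods and passive maps, so their variances and their slopes in $\delta$ are bounded independently of $\beta$. Their contribution vanishes in the limit.

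The repumping in step (ii) resets the spin waves to vacuum. With dephasing negligible during the burst, the first atoms are pumped into $\ket D$ and stop scattering, then the next ones, and so on, until the slab is in the state $\ket D^{\otimes N_k}$. Equation~(\ref{Gpulse}) is therefore the gain at fixed $K$ in the successive limits $N\to\infty$, $\gamma_{31}/\gamma_{21}\to0$, $b_0\to\infty$ and $\beta\to\infty$.

\begin{thebibliography}{99}
\bibitem{Alzetta} G. Alzetta, A. Gozzini, L. Moi, and G. Orriols, Nuovo Cimento B \textbf{36}, 5 (1976).
\bibitem{FIM} M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. \textbf{77}, 633 (2005).
\bibitem{Vanier} J. Vanier, Appl. Phys. B \textbf{81}, 421 (2005).
\bibitem{Budker} D. Budker \textit{et al.}, Rev. Mod. Phys. \textbf{74}, 1153 (2002).
\bibitem{Scully} M. O. Scully and M. Fleischhauer, Phys. Rev. Lett. \textbf{69}, 1360 (1992).
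\bibitem{Lukin} M. D. Lukin \textit{et al.}, Phys. Rev. Lett. \textbf{79}, 2959 (1997).
\bibitem{Madasu} C. S. Madasu, C. C. Kwong, D. Wilkowski, and K. Pandey, arXiv:2105.12440.
\bibitem{FMS} M. Fleischhauer, A. B. Matsko, and M. O. Scully, Phys. Rev. A \textbf{62}, 013808 (2000).
\bibitem{Rochester} S. M. Rochester and D. Budker, arXiv:physics/0202071.
\bibitem{Meyer} D. H. Meyer, C. O'Brien, D. P. Fahey, K. C. Cox, and P. D. Kunz, Phys. Rev. A \textbf{104}, 043103 (2021).
\bibitem{Li} J. Li \textit{et al.}, Phys. Rev. A \textbf{106}, 013112 (2022).
\bibitem{Huelga} S. F. Huelga \textit{et al.}, Phys. Rev. Lett. \textbf{79}, 3865 (1997).
\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. \textbf{7}, 406 (2011).
\bibitem{DCS} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X \textbf{7}, 041009 (2017).
\bibitem{Ulam} D. Ulam-Orgikh and M. Kitagawa, Phys. Rev. A \textbf{64}, 052106 (2001).
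\bibitem{Rossi} M. A. C. Rossi, F. Albarelli, D. Tamascelli, and M. G. Genoni, Phys. Rev. Lett. \textbf{125}, 200505 (2020).
\bibitem{Amoros} J. Amor\'os-Binefa and J. Ko{\l}ody\'nski, PRX Quantum \textbf{6}, 030331 (2025).
\bibitem{Roda} E. Roda-Salichs, J. Ko{\l}ody\'nski, and J. Calsamiglia, arXiv:2612.37266.
\bibitem{Zhou} S. Zhou and L. Jiang, Phys. Rev. Research \textbf{2}, 013235 (2020).
\bibitem{Cohen} C. Cohen-Tannoudji, J. Dupont-Roc, and G. Grynberg, \textit{Atom-Photon Interactions} (Wiley, New York, 1992).
\bibitem{Niebauer} T. M. Niebauer, R. Schilling, K. Danzmann, A. R\"udiger, and W. Winkler, Phys. Rev. A \textbf{43}, 5022 (1991).
\bibitem{FL} M. Fleischhauer and M. D. Lukin, Phys. Rev. Lett. \textbf{84}, 5094 (2000).
\bibitem{Gorshkov} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, Phys. Rev. A \textbf{76}, 033805 (2007).
\bibitem{Wineland} D. J. Wineland, J. J. Bollinger, W. M. Itano, and D. J. Heinzen, Phys. Rev. A \textbf{50}, 67 (1994).
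\bibitem{Cirac} J. I. Cirac, A. K. Ekert, and C. Macchiavello, Phys. Rev. Lett. \textbf{82}, 4344 (1999).
\bibitem{Gorecki} W. G\'orecki, F. Albarelli, S. Felicetti, R. Di Candia, and L. Maccone, arXiv:2409.18791.
\end{thebibliography}

\end{document}
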